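\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}

\title{Cayley graphs without invariant generating sets\\ for the cycle space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated group such that no Cayley graph of it has an invariant, locally finite set of cycles generating the cycle space. On these graphs the free uniform even subgraph is not a factor of iid, and neither is the free Loop $O(1)$ model with parameter close to $1$. This settles problems left open by Angel, Ray and Spinka and by Tim\'ar. For finitely presented groups and parameters close to $1$, Tim\'ar proved that percolation has such a generating set and that the free Loop $O(1)$ model is a factor of iid. We show that neither statement extends to all parameters. In fact, for every compact interval in $(0,1)$, both fail throughout the interval on some Cayley graph of a finitely presented group.
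\end{abstract}

\section{Introduction}

The {\it cycle space} of a locally finite graph consists of the pointwise limits of finite modulo 2 sums of cycles. It is a compact group, and a sample from its Haar measure is called the {\it free uniform even subgraph}. Suppose that a set of cycles spans a dense subspace and is {\it locally finite}, so that each edge lies on finitely many of its members. Then one can sample the Haar measure by keeping each member with probability $1/2$ and adding up those that are kept. Following Tim\'ar \cite{T}, we call a random set of this kind a {\it feasible generating set} if its distribution is invariant.

The interest in such sets comes from the Loop $O(1)$ model, whose free version with parameter $x\in(0,1]$ is the free uniform even subgraph of an FK-Ising configuration. Is this model a factor of iid? Motivated by questions of Hutchcroft \cite{H}, Angel, Ray and Spinka \cite{ARS} solved the problem for the wired version on unimodular random graphs. For the free version without external field, they gave a positive answer for amenable graphs, for planar maps, and whenever the geodesic cycles of the FK-Ising configuration form a locally finite set. The general case was left open.

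Tim\'ar \cite[Theorem 1]{T} showed that the geodesic cycles need not be locally finite, using percolation with large parameter on the lamplighter group. That example rules out one particular generating set. Its group is amenable, so the Loop $O(1)$ model is still a factor of iid there. He asked whether every unimodular random graph has some feasible generating set. Our first theorem rules out all generating sets, and also every other way of obtaining the model as a factor of iid.

\begin{theorem}\label{fg}
There is a finitely generated group $\Gamma$ such that every Cayley graph $G$ of $\Gamma$ has the following properties, for some $\tilde p(G)<1$.
\begin{itemize}
\item[(i)] If $\tilde p(G)\le p\le 1$, then neither Bernoulli($p$) bond percolation nor the free FK-Ising configuration of parameter $p$ has a feasible generating set. In particular, $G$ itself has none.
\item[(ii)] If $\tilde p(G)\le x\le 1$, then the free Loop $O(1)$ model of parameter $x$ is not a factor of iid. In particular, the free uniform even subgraph of $G$ is not a factor of iid.
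\end{itemize}
Moreover, $\tilde p(G)$ can be made arbitrarily small by the choice of generators.
\end{theorem}

By contrast, the free uniform spanning forest is a factor of iid on every connected locally finite graph, according to the recent preprint \cite{OA}.

The positive results of \cite{T} concern a Cayley graph of a finitely presented group. By Theorems 3 and 4 there, Bernoulli and FK-Ising percolation have factor of iid feasible generating sets for $p$ close to $1$, and the free Loop $O(1)$ model is a factor of iid for $x$ close to $1$. Theorem \ref{fg} shows that finite presentability cannot be dropped from these results. It is also asked in \cite{T} whether, for finitely presented groups, the generating sets exist for every supercritical parameter. They do not, and the restriction on $x$ cannot be dropped either.

\begin{theorem}\label{fp}
For every compact interval $I\subset(0,1)$ there is a Cayley graph of a finitely presented group with the following properties.
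\begin{itemize}
\item[(i)] For every $p\in I$, neither Bernoulli($p$) bond percolation nor the free FK-Ising configuration of parameter $p$ has a feasible generating set.
\item[(ii)] For every $x\in I$, the free Loop $O(1)$ model of parameter $x$ is not a factor of iid.
\end{itemize}
\end{theorem}

\begin{remark}
The range of parameters in Theorem \ref{fp} is the largest possible. Near $1$ the results of \cite{T} apply. Near $0$ all clusters are finite, so the set of all cycles is feasible, and the Loop $O(1)$ model is a factor of iid because the FK-Ising model is \cite{HJL}. In particular, being a factor of iid is not a monotone property in $x$. Our groups have finite subgroups of unbounded order. We do not settle the corresponding questions for hyperbolic or for torsion-free groups.
\end{remark}

The group $\Gamma$ follows the pattern of Dunwoody's inaccessible group \cite{D}: a ray of growing finite groups is amalgamated with a finitely generated group over a locally finite subgroup. Every element of the cycle space then satisfies an infinite hierarchy of parity checks. One choice of the finite groups forces the long cycles of a generating set to cover a definite proportion of the edges. Another choice makes the high levels of any factor of iid insensitive to resampling the labels. For this second part we use the interpolation idea of Gamarnik and Sudan \cite{GS}. It was suggested by the work of Austin, Bowen and Shriver \cite{ABS}, who found parity check subshifts that are not even weak limits of factors of iid. The free uniform even subgraph of a Cayley graph is always such a limit, which is why we need infinitely many levels. Theorem \ref{fp} follows by embedding $\Gamma$ into a finitely presented group in such a way that few paths leave $\Gamma$ and return to it.

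Section \ref{defs} fixes the terminology. We build $\Gamma$ in Section \ref{group} and prove the two obstructions in Section \ref{obstructions}. Theorems \ref{fg} and \ref{fp} are proved in Sections \ref{percolation} and \ref{presented}.

\section{Definitions, preliminaries}\label{defs}

Cayley graphs are simple, and are taken with respect to finite symmetric generating sets, with the group acting on the left. Cycles are finite. We identify a subgraph with the $\F_2$-valued indicator function of its edge set, and call it {\it even} if all its degrees are even. The cycle space of a graph $\omega$ is denoted by $\calE(\omega)$.

A random object on a Cayley graph is {\it invariant} if its law is preserved by the group. It is a {\it factor of iid} if it has the law of a measurable, group-equivariant function of iid labels on the vertices. A {\it feasible generating set} for an invariant random subgraph $\omega$ is a random set $\calC$ of cycles of $\omega$ such that $(\omega,\calC)$ is invariant and, almost surely, $\calC$ is locally finite and its span is dense in $\calE(\omega)$. One could ask for more, such as symmetry under all graph automorphisms, or that every cycle be a finite sum from $\calC$. Our negative results then hold a fortiori.

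On a finite graph, the {\it Loop $O(1)$ model} of parameter $x$ gives an even subgraph $\eta$ weight $x^{|\eta|}$. The {\it FK-Ising model} of parameter $p$ gives a spanning subgraph $\omega$ weight $(p/(1-p))^{|\omega|}2^{k(\omega)}$, where $k(\omega)$ counts its components; for $p=1$ all edges are present. The {\it free} measures on an infinite graph are the weak limits along an exhaustion by finite subgraphs. We need the following known facts \cite{G,GJ,ARS}.

\begin{lemma}\label{FK}
Let $x\in(0,1]$ and $p=2x/(1+x)$.
\begin{itemize}
\item[(1)] The free FK-Ising measure of parameter $p$ is invariant, stochastically dominates Bernoulli($x$) percolation, and is dominated by Bernoulli($p$) percolation.
\item[(2)] Let $\eta$ be a free Loop $O(1)$ sample of parameter $x$, and let $\omega$ be its union with an independent Bernoulli($x$) percolation. Then $\omega$ is a free FK-Ising sample of parameter $p$, and given $\omega$, the law of $\eta$ is the Haar measure of $\calE(\omega)$.
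\end{itemize}
\end{lemma}

To recall the reason for (2), on a finite graph a pair $\eta\subset\omega$ has weight proportional to $(x/(1-x))^{|\omega|}$, which gives both assertions. Along an exhaustion, the FK-Ising samples can be coupled so that $\omega_n\uparrow\omega$, and then the uniform measures on $\calE(\omega_n)$ converge to the Haar measure of $\calE(\omega)$.

Call an invariant random subgraph $\omega$ {\it obstructed} if both of the following hold:
\begin{itemize}
\item[(a)] $\omega$ has no feasible generating set;
\item[(b)] if $\eta$ is the free uniform even subgraph of $\omega$, then the pair $(\omega,\eta)$ is not a factor of iid.
\end{itemize}
By Lemma \ref{FK}(2), if the FK-Ising configuration of parameter $2x/(1+x)$ is obstructed, then the free Loop $O(1)$ model of parameter $x$ is not a factor of iid.

For amalgamated products, their normal forms and their Bass--Serre trees, see \cite{S}.

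\section{A group with a hierarchy of parity checks}\label{group}

Let $Q$ be a finite group, $Z$ a subgroup of order $2$ or $3$, and $s,t\in Q\setminus Z$ involutions such that $t$ centralizes $Z$. Define a graph on $Q/Z$ as follows. Each coset $g\gen{s}$ is a {\it lower edge}, joining $gZ$ to $gsZ$. Each coset $gZ\gen{t}$ is an {\it upper edge}, joining $gZ$ to $gtZ$. We call $(Q,Z,s,t)$ a {\it template} if this graph is simple and $Q=\gen{Z,s}$.

The upper edges of a template form a perfect matching. The lower edges form a connected, $|Z|$-regular, edge-transitive graph. So each of them lies on a cycle of lower edges, and deleting one does not disconnect that graph. We will use two sequences of templates $(Q_n,Z_n,s_n,t_n)_{n\ge0}$.

\medskip\noindent{\bf The dihedral sequence.}
Let $M_n=2^{n+4}$, and let $Q_n$ be the symmetry group of a regular $2M_n$-gon. Take $Z_n$ to be the stabilizer of a vertex, $s_n$ the reflection exchanging this vertex with a neighbor, and $t_n$ the half turn. The lower edges are the $2M_n$ sides, and the upper edges are the $M_n$ diameters.

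\medskip\noindent{\bf The large girth sequence.}
Here all terms are copies of one template whose graph has girth at least $28$. Since the upper edges form a matching,
\begin{equation}\label{girth}
\text{every nonempty even subgraph has at least $14$ lower edges.}
\end{equation}
Such a template is provided by a classical argument (compare \cite{BG}). The matrices
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad r=\begin{pmatrix}0&-1\\1&\sqrt3\end{pmatrix}$$
generate the Hecke group $\gen{s}*\gen{r}\cong(\Z/2)*(\Z/6)$ in $\PSL_2(\Z[\sqrt3])$. Put $Z=\gen{r^2}$ and $t=r^3$. For the Hecke group itself the above recipe gives a tree, because contracting the upper edges gives the Bass--Serre tree with its vertices of degree two suppressed.

Now reduce modulo a large prime $\ell\equiv1\pmod{12}$, sending $\sqrt3$ to a square root of $3$ in $\F_\ell$. Any given finite set is mapped injectively once $\ell$ is large. Thus the quotient graph has girth at least $28$. Also, the image of $\gen{Z,s}\cong(\Z/3)*(\Z/2)$ has more than $60$ elements and is not metabelian. By Dickson's classification, every proper subgroup of $\PSL_2(\F_\ell)$ is metabelian or has at most $60$ elements. So this image is all of $Q=\PSL_2(\F_\ell)$, as required.

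\medskip
Given either sequence, define the finite groups
$$H_n=Z_0\times\dots\times Z_{n-1},\qquad K_n=H_n\times Q_n,\qquad E_n=H_n\times\gen{s_n}\le K_n,$$
where $H_0$ is trivial. Embed $E_{n+1}=H_n\times Z_n\times\gen{s_{n+1}}$ into $K_n$ by sending $s_{n+1}$ to $t_n$, and set
$$\Lambda=K_0*_{E_1}K_1*_{E_2}K_2*_{E_3}\cdots,\qquad H=\bigcup_nH_n=\bigoplus_n Z_n\le\Lambda .$$
Since $s_{n+1}=t_n\in\gen{Z_n,s_n}$, the group $\Lambda$ is generated by $H$ and $s_0$. Its Bass--Serre tree $\calT$ has vertices $gK_n$ ($n\ge0$) and edges $gE_n$ ($n\ge1$), where $gE_n$ joins $gK_{n-1}$ to $gK_n$. Each element of $H$ fixes the vertices $K_n$ for all large $n$. Hence $H\cap K_0\subset E_1$, and so $s_0\notin H$.

Let the infinite dihedral group $D_\infty$ act on $\Z$ by all isometries, and put
$$S=\Bigl(\Bigl(\bigoplus_{\Z}\Sym(3)\Bigr)\rtimes D_\infty\Bigr)\times W,\qquad W=D_\infty\times D_\infty .$$
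This group is solvable and is generated by finitely many involutions. We include among them the four standard generators of $W$, for which the Cayley graph of $W$ is the square lattice. Embed $H$ in $S$ by placing $Z_n$ in the $n$th copy of $\Sym(3)$. Using superscripts for the two sequences, our group is
$$\Gamma=\Lambda^{\rm dih}*_{H^{\rm dih}}S*_{H^{\rm gir}}\Lambda^{\rm gir}.$$
It is generated by the finite set $X$ of involutions consisting of $s_0^{\rm dih}$, $s_0^{\rm gir}$ and the generators of $S$. It is recursively presented, since the defining relations above can be listed effectively as words in $X$. Write $G_0$ for the Cayley graph and $|g|$ for the word length with respect to $X$.

For the rest of this section, $\Lambda$ is either of the two groups. Note that $\Gamma=\Lambda*_HS'$, where $S'=\gen{X\setminus\{s_0\}}$.

For $g\in\Lambda$, call $gK_n$ a {\it block} of level $n$, and call $gE_n$ a {\it virtual edge} of level $n$. A block of level $n$ carries a copy of the graph of the $n$th template. Its vertices, lower edges and upper edges are the cosets of $H_{n+1}$, $E_n$ and $E_{n+1}$ that it contains. A virtual edge of level $n\ge1$ lies in two blocks, its endpoints in $\calT$. It is an upper edge of the one of level $n-1$, and a lower edge of the one of level $n$. A virtual edge of level $0$ lies in one block, and it is an actual edge $\{g,gs_0\}$ of $G_0$.

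\begin{lemma}\label{checks}
For $\eta\in\calE(G_0)$, the formula
$$\hat\eta(gE_n)=\sum_{h\in H_n}\eta(\{gh,ghs_0\})\pmod 2\qquad(g\in\Lambda)$$
defines a set $\hat\eta$ of virtual edges, which is even in every block. The map $\eta\mapsto\hat\eta$ is linear, continuous and $\Lambda$-equivariant. If $\eta$ is finite, then so is $\hat\eta$. For every $L$ there is an $n(L)$ such that, if $\eta$ is a finite sum of cycles of length at most $L$, then $\hat\eta$ has no edge of level $n\ge n(L)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\eta$ is finite and even. Let $V=\{g\in\Lambda:\{g,gs_0\}\in\eta\}$, so that the sum in the statement is the parity of $|V\cap gH_n|$. Delete the level $0$ edges from $G_0$. By the normal form in $\Lambda*_HS'$, two points of $\Lambda$ remain connected exactly when they lie in the same coset of $H$. Summing the degrees of $\eta$ over a remaining component shows that
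\begin{equation}\label{even}
|V\cap gH|\text{ is even for every }g\in\Lambda .
\end{equation}

To see that $\hat\eta$ is well defined, we must show that $|V\cap e|$ is even for each coset $e$ of $E_n$. For $n=0$ this is clear. For $n\ge1$, color the two components of $\calT-e$ by $0$ and $1$. For $g\in\Lambda$ consider the ray $gK_0,gK_1,\dots$, and let $\chi_0(g)$ and $\chi_\infty(g)$ be its initial and eventual colors. The ray crosses $e$ exactly when $g\in e$, so
$$|V\cap e|\equiv\sum_{g\in V}\chi_0(g)+\sum_{g\in V}\chi_\infty(g)\pmod2 .$$
The first sum is even because $Vs_0=V$ and $\chi_0(gs_0)=\chi_0(g)$. The second is even by \eqref{even}, since $\chi_\infty(g)$ depends only on $gH$.

The identity $\hat\eta(gE_{n+1})=\sum_{z\in Z_n}\hat\eta(gzE_n)$ follows from the definition. It says that the vertex $gH_{n+1}$ has even degree in its block. For large $n$, points of $V$ in the same coset of $H$ are in the same coset of $H_n$, so $\hat\eta$ vanishes on level $n$ by \eqref{even}. Thus $\hat\eta$ is finite. The last assertion follows because only finitely many $\Lambda$-orbits of cycles of length at most $L$ meet $\Lambda$.
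\end{proof}

Next we show that no level is trivial, even after a small proportion of the edges is removed.

\begin{lemma}\label{survive}
There is a $p_*<1$ such that, for both sequences and every $n$, with probability at least $3/4$ Bernoulli($p_*$) percolation on $G_0$ contains a finite even subgraph $\eta$ with $\hat\eta(E_n)=1$.
\end{lemma}

\begin{proof}
Call a level $0$ edge {\it good} if it is open and each of its endpoints $g$ lies in an infinite open cluster of the square lattice $gW$. The cosets $gW$, $g\in\Lambda$, are disjoint, since $\Lambda\cap W=H\cap W$ is trivial. So these events are independent, and their probability tends to $1$ as $p_*\to1$. Recursively, call a virtual edge of level $n+1$ good if its endpoints in its level $n$ block are joined by a path of good lower edges.

Whether an edge $e$ of level $n\ge1$ is good depends only on the level $0$ blocks in the component of $\calT-e$ that contains its level $n-1$ endpoint. Hence the lower edges of any one block are good independently. Choose $D\geq 1$ so that a block of level $n$ has at most $D2^n$ lower edges, and let $f_n$ be the probability that a level $n$ edge is bad. An upper edge can be bad only if at least two lower edges are, so $f_{n+1}\le(D2^nf_n)^2$. In other words, $a_n=D^24^{n+1}f_n$ satisfies $a_{n+1}\le a_n^2$. Choose $p_*$ with $a_0\le1$. Then $D2^nf_n\le1/4$ for every $n$, so with probability at least $3/4$ all lower edges of the block $K_n$ are good.

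For every good edge $e=gE_n$ there is a finite set $\gamma_e$ of good level $0$ edges with an odd number of endpoints in each of $gH_n$ and $gs_nH_n$, and an even number in every other coset of $H_n$. Indeed, take $\gamma_e=\{e\}$ on level $0$, and on higher levels add up the sets belonging to the edges of a path that witnesses goodness.

Suppose that all lower edges of $K_n$ are good. Take a cycle of them through $E_n$, and let $\gamma$ be the sum of the $\gamma_e$ over this cycle. Then $\gamma$ has an odd number of endpoints in $H_n$. It has an even number in every coset of $H_{n+1}$, hence in every coset of $H$. Since $S$ is amenable, percolation on each coset $gS$ has at most one infinite cluster, by the Burton--Keane theorem \cite[Chapter 7]{LP}. So the endpoints of $\gamma$ in $gH$ can be joined in pairs by open paths inside $gS$. Adding these paths to $\gamma$ gives the required $\eta$.
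\end{proof}

\section{Two obstructions}\label{obstructions}

The dihedral sequence is responsible for the absence of feasible generating sets.

\begin{proposition}\label{dihedral}
Let $\Lambda=\Lambda^{\rm dih}$, and let $\calD$ be an invariant random locally finite family of finite even subgraphs of $G_0$. Then
$$\limsup_{n\to\infty}\Prob\bigl(\hat\eta(E_n)=1\text{ for some }\eta\in\calD\bigr)\le\frac14 .$$
\end{proposition}

\begin{proof}
Fix $L$, and let $U_0$ be the set of level $0$ edges that belong to a member of $\calD$ with more than $L$ edges. By local finiteness, $\Prob(E_0\in U_0)\to0$ as $L\to\infty$. Obtain $U_{j+1}$ from $U_j$ by adding each new virtual edge whose endpoints, in some block containing it, are joined by a path of edges from $U_j$. We say that the edge is {\it added by} that block; it may be added by two blocks at the same step. Let $U=\bigcup_jU_j$.

If $\eta\in\calD$ has more than $L$ edges, then $\hat\eta\subset U$. Otherwise $\hat\eta\setminus U$ is a finite nonempty set of edges of $\calT$, so some block contains exactly one of them. As $\hat\eta$ is even in this block, that edge lies on a cycle whose other edges are in $U$. Then it is in $U$ too, a contradiction. Members of $\calD$ with at most $L$ edges do not reach level $n(L)$. It is therefore enough to prove
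\begin{equation}\label{closure}
\Prob(E_n\in U)\le\Prob(E_0\in U_0)+\tfrac14\qquad(n\ge1).
\end{equation}

The {\it inputs} of a block are those of its edges that are in $U$ but were not added by this block. A virtual edge is an input of at most one block. By induction on $j$, the endpoints of every edge of $U$ in a block are joined by a path of inputs of that block. So a forest of $U$-edges in a block has at most as many edges as there are inputs.

Consider a block with $2M$ sides, whose inputs are $i$ sides and $i'$ diameters. Suppose that $k$ of its sides and $k'$ of its diameters are in $U$. We claim that
\begin{equation}\label{rank}
k\le i+i'+1,\qquad k'\le i/2+i'+1 .
\end{equation}
The $k$ sides form a forest after deleting at most one of them, which gives the first inequality. For the second, note that contracting all diameters gives an $M$-cycle with doubled edges. So we can select at least $i/2-1$ input sides that form a forest together with all the diameters. Hence $k'+i/2-1\le i+i'$.

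Let $\varphi_n=\Prob(E_n\in U)$. Let $\alpha_n$ be the probability that $E_n$ is an input of $K_n$, and for $n\ge1$ let $\beta_n$ be the probability that it is an input of $K_{n-1}$. Then $\alpha_0=\Prob(E_0\in U_0)$, and $\alpha_n+\beta_n\le\varphi_n$ for $n\geq 1$. The group $\Lambda$ is transitive on each level, so taking expectations in \eqref{rank} gives
$$\varphi_n\le\alpha_n+\frac{\beta_{n+1}}2+\frac1{2M_n},\qquad \varphi_{n+1}\le\alpha_n+\beta_{n+1}+\frac1{M_n}.$$
The first inequality implies $\beta_n\le\beta_{n+1}/2+1/(2M_n)$, and iteration gives $\beta_n\le1/M_n$. The second now yields $\alpha_{n+1}\le\varphi_{n+1}\le\alpha_n+2/M_n$. Since $\sum_{n\geq 0}2/M_n=1/4$, this proves \eqref{closure}.
\end{proof}

For factors of iid we use the fact that a sparse factor of iid subgraph of a tree has small average degree. This is known; see \cite{CMP,F} for sharper and more general results. We include the standard random graph proof of the version that we need.

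\begin{lemma}\label{sparse}
Let $A=K*_EK'$ be an amalgam of finite groups whose indices $b=[K:E]$ and $b'=[K':E]$ lie between $2$ and $D$. Let $\zeta\subset A/E$ be an $A$-equivariant measurable function of iid labels on $A$. Put $q=\Prob(E\in\zeta)$, and let $\tau$ and $\tau'$ be the probabilities that $K$, respectively $K'$, contains a member of $\zeta$. If $q<q_*:=e^{-3}D^{-4}$, then
$$q\le2\Bigl(\frac\tau b+\frac{\tau'}{b'}\Bigr).$$
\end{lemma}

\begin{proof}
We have $1_{\{aE\in\zeta\}}=f((\lambda(ah))_{h\in A})$, where $\lambda$ denotes the labels and $f$ is invariant under the finite group $E$. Approximating $f$ in probability by $E$-invariant indicator functions, we may assume that it depends on finitely many labels.

Let $N$ be a multiple of $bb'$. Take a free right $K$-set and a free right $K'$-set, each with $N|E|$ points, and identify them by a uniformly random $E$-equivariant bijection. This gives a right $A$-set $\Omega$. Form the graph whose vertices are the $K$-orbits and the $K'$-orbits, and whose $N$ edges are the $E$-orbits. It is the bipartite configuration model with degrees $b$ and $b'$. The expected number of sets of $k$ vertices that span at least $2k$ edges is at most
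$$\binom Nk\binom{Dk}{2k}\Bigl(\frac{Dk}N\Bigr)^{2k}\le\Bigl(\frac{k}{4q_*N}\Bigr)^k .$$
The sum of this over $1\le k\le2q_*N$ tends to $0$. So with probability tending to $1$, every set of $m\le q_*N$ edges touches at least $m/2$ vertices.

A nontrivial element of $A$ is conjugate either into $K$ or $K'$, or to a cyclically reduced word of length at least two. In the first case it has no fixed point in $\Omega$. In the second, its fixed points give non-backtracking closed walks of a fixed length in the graph, and the expected number of these is bounded in $N$. Hence, for any finite subset of $A$, the map $h\mapsto vh$ is injective on that subset for all but $o(N)$ points $v\in\Omega$, with probability tending to $1$.

Put iid labels $\lambda$ on $\Omega$, and select the edge $vE$ if $f((\lambda(vh))_h)=1$. By Chebyshev's inequality, with probability tending to $1$ we select $(q+o(1))N$ edges, and they touch $(\tau/b+\tau'/b'+o(1))N$ vertices. The lemma follows.
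\end{proof}

\begin{proposition}\label{noise}
Let $\Lambda=\Lambda^{\rm gir}$, and let $\xi$ be a factor of iid on $G_0$ with values in $\calE(G_0)$. Then $\Var\hat\xi(E_n)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Resample each label independently with probability $\delta$, and let $\xi^\delta$ be the value of the factor on the new labels. Then $\zeta=\xi+\xi^\delta$ is also a factor of iid with values in $\calE(G_0)$. Put $q_n(\delta)=\Prob(\hat\zeta(E_n)=1)$. The orthogonal (Efron--Stein) decomposition of the indicator $\hat\xi(E_n)$ gives
$$q_n(\delta)=2\sum_{k\ge1}\bigl(1-(1-\delta)^k\bigr)w_{n,k},\qquad w_{n,k}\ge0,\qquad\sum_{k\ge1}w_{n,k}=\Var\hat\xi(E_n).$$
Thus $q_n$ is continuous, $q_n(0)=0$, and $q_n(\delta)\ge2\delta\Var\hat\xi(E_n)$.

Let $D$ be the number of lower edges in a block, so that there are $D/3$ upper edges. By Lemma \ref{checks}, \eqref{girth} and Markov's inequality, $\hat\zeta$ meets a given block of level $n$ with probability at most $Dq_n/14$. Apply Lemma \ref{sparse} to $A=K_n*_{E_{n+1}}K_{n+1}$ and the level $n+1$ edges of $\hat\zeta$ inside $A$. This is allowed, since iid labels on $\Gamma$ can be grouped into iid labels on $A$ by choosing coset representatives. If $q_{n+1}<q_*$, we get $q_{n+1}\le(3q_n+q_{n+1})/7$. So for all $n$ and $\delta$,
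\begin{equation}\label{gap}
q_{n+1}(\delta)<q_*\quad\Longrightarrow\quad q_{n+1}(\delta)\le q_n(\delta)/2 .
\end{equation}

Choose $\delta_0>0$ so that $q_0\le q_*$ on $[0,\delta_0]$. We show by induction that $q_n\le2^{-n}q_*$ on this interval. If it holds for $n$, then by \eqref{gap} the function $q_{n+1}$ takes no value in $(2^{-n-1}q_*,q_*)$ there. It is continuous and starts at $0$, so it never exceeds $2^{-n-1}q_*$. We conclude that $\Var\hat\xi(E_n)\le2^{-n}q_*/(2\delta_0)$.
\end{proof}

\section{Percolation and other Cayley graphs}\label{percolation}

Both theorems will be deduced from one criterion. Let $G$ be a Cayley graph of a group containing $\Gamma$. We say that $(G,p)$ {\it simulates} $G_0$ if, for some $\ell$, Bernoulli($p$) percolation on $G$ can be coupled with Bernoulli($p_*$) percolation on $G_0$ in the following way: the endpoints of every open edge of $G_0$ are joined by an open path of $G$ that has length at most $\ell$ and all its vertices in $\Gamma$. Given $\omega\subset G$, call two distinct points of $\Gamma$ {\it linked} if they are joined by a path of $\omega$ with no inner vertex in $\Gamma$.

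\begin{lemma}\label{transfer}
Suppose that $(G,p)$ simulates $G_0$. Let $\omega$ be an invariant random subgraph of $G$ that stochastically dominates Bernoulli($p$) percolation and satisfies
\begin{equation}\label{moment}
\sum_{g\in\Gamma}|g|\,\Prob(1\text{ and }g\text{ are linked})<\infty .
\end{equation}
Then $\omega$ is obstructed.
\end{lemma}

\begin{proof}
We first construct a map $\pi:\calE(\omega)\to\calE(G_0)$. A {\it piece} is either an edge of $\omega$ with both endpoints in $\Gamma$, or a component of $\omega-\Gamma$ together with the edges of $\omega$ joining it to $\Gamma$. The {\it feet} of a piece are its vertices in $\Gamma$. They are pairwise linked, so by \eqref{moment} each piece has finitely many feet.

Put auxiliary iid uniform labels on $\Gamma$, independent of everything else. For a piece $\beta$ that has feet, let $h$ be the foot with the smallest label. For each other foot $g$, let $\gamma(\beta,g)$ be the path from $h$ to $g$ in $G_0$ spelled by the lexicographically first shortest word for $h^{-1}g$. Define
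$$\pi(\eta)=\sum_{\beta,g}\deg_{\eta\cap\beta}(g)\,\gamma(\beta,g)\pmod2 .$$
A vertex is a foot of boundedly many pieces. So \eqref{moment} and the Mass Transport Principle on $\Gamma$ show that the expected number of pairs $(\beta,g)$ with $1\in\gamma(\beta,g)$ is finite. Almost surely, therefore, each coordinate of $\pi(\eta)$ is a finite sum of coordinates of $\eta$. In particular $\pi$ is linear and continuous.

Suppose that $\eta$ is finite and even. The vertices of odd degree in $\eta\cap\beta$ are feet of $\beta$, and there is an even number of them. So they are exactly the vertices of odd degree in the contribution of $\beta$ to $\pi(\eta)$. Hence $\pi(\eta)$ is finite and even. By continuity, $\pi$ maps $\calE(\omega)$ into $\calE(G_0)$. The construction is $\Gamma$-equivariant.

For either choice of $\Lambda$, consider the continuous linear functional $\psi_n(\eta)=\widehat{\pi(\eta)}(E_n)$ on $\calE(\omega)$. We claim that
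\begin{equation}\label{nontrivial}
\Prob(\psi_n\not\equiv0)\ge3/4\quad\text{for all large }n.
\end{equation}
Couple $\omega$ with Bernoulli($p_*$) percolation on $G_0$ using the hypotheses, and let $\eta$ be given by Lemma \ref{survive}. Replace each edge of $\eta$ by its path in $\omega$, and add these paths to get $\eta'\in\calE(\omega)$. Then $\pi(\eta')+\eta$ is a sum of closed walks in $G_0$, one for each edge of $\eta$, whose lengths are bounded in terms of $G$ and $\ell$. By Lemma \ref{checks}, $\psi_n(\eta')=\hat\eta(E_n)=1$ once $n$ exceeds a deterministic constant. This proves \eqref{nontrivial}.

Suppose that $\calC$ is a feasible generating set for $\omega$, and take $\Lambda=\Lambda^{\rm dih}$. The family $\{\pi(C):C\in\calC\}$ is invariant and locally finite. If $\psi_n\not\equiv0$, then $\psi_n(C)=1$ for some $C\in\calC$, because the span of $\calC$ is dense. So \eqref{nontrivial} contradicts Proposition \ref{dihedral}.

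Suppose next that $(\omega,\eta)$ is a factor of iid, where $\eta$ is the free uniform even subgraph of $\omega$, and take $\Lambda=\Lambda^{\rm gir}$. After grouping the labels, $\pi(\eta)$ is a factor of iid on $G_0$. Given $\omega$ and the auxiliary labels, $\psi_n(\eta)$ is a fair bit if $\psi_n\not\equiv0$, and is $0$ otherwise. So $\Prob(\psi_n(\eta)=1)\in[3/8,1/2]$ for large $n$, contradicting Proposition \ref{noise}.
\end{proof}

\begin{lemma}\label{simulate}
For every Cayley graph $G$ of $\Gamma$ there is a $p<1$ such that $(G,p)$ simulates $G_0$. Conversely, for every $p\in(0,1)$ there is a finite symmetric generating set $X_p$ of $\Gamma$ whose Cayley graph $G$ has this property.
\end{lemma}

\begin{proof}
Suppose that each edge of $G_0$ is assigned $M$ paths of $G$ between its endpoints, of length at most $\ell$, and that each edge of $G$ is used at most $c$ times altogether. Represent the state of an edge of $G$ as the maximum of $c$ independent Bernoulli($\rho$) variables, where $\rho=1-(1-p)^{1/c}$, and give each use of the edge its own variable. Declare an edge of $G_0$ open if all the variables of one of its paths equal $1$. These events are independent and have probability at least $1-(1-\rho^\ell)^M$. It suffices to make this at least $p_*$.

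Orient the edges of $G_0$ arbitrarily. For a given $G$, express each element of $X$ as a shortest word in the generators of $G$. This gives an assignment with $M=1$ and finite $\ell$ and $c$, and we take $p$ close to $1$.

For a given $p$, take a set $Y\subset\Gamma\setminus(X\cup\{1\})$ of size $M$, and let $X_p$ consist of $X$, $Y$, $Y^{-1}X$ and their inverses. Assign to the edge $(g,g\sigma)$, $\sigma\in X$, the paths $g,gy,g\sigma$ with $y\in Y$. A path through a given edge is determined by $\sigma$ and by the position and direction of that edge in the path. So we can take $\ell=2$ and $c=4|X|$ for every $M$, and we choose $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
In a Cayley graph of $\Gamma$ only neighbors can be linked, so \eqref{moment} always holds. If $(G,p)$ simulates $G_0$, then Lemmas \ref{FK} and \ref{transfer} give (i) and (ii) with $\tilde p(G)=2p/(1+p)$. Both assertions about $\tilde p(G)$ now follow from Lemma \ref{simulate}.
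\end{proof}

\section{Finitely presented groups}\label{presented}

It remains to find a finitely presented group containing $\Gamma$ in which \eqref{moment} can be verified. We use Ol'shanskii's form of the Higman embedding theorem \cite[Theorem 3]{O}: {\it every finitely generated recursively presented group embeds in a finitely presented group so that the two word metrics on it are bi-Lipschitz equivalent.} Wagner \cite{W} showed that the embedding can also be made malnormal. We need a related property that involves any number of cosets of $\Gamma$.

\begin{proposition}\label{embed}
There are a finitely presented group $\Gamma_2\ge\Gamma$, a finite symmetric set $\calA\subset\Gamma_2\setminus\Gamma$ such that $X\cup\calA$ generates $\Gamma_2$, and a constant $C$, with the following property. For any $a_1,\dots,a_k\in\calA$, there are at most $C^k$ tuples $(g_1,\dots,g_k)\in\Gamma^k$ such that
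$$a_1g_1\cdots a_kg_k=1\quad\text{and the cosets }a_1g_1\cdots g_{i-1}a_i\Gamma\ \ (1\le i\le k)\text{ are distinct}.$$
Each of these tuples satisfies $\sum_i|g_i|\le C^k$.
\end{proposition}

We build $\Gamma_2$ by three rounds of amalgamation, keeping track of the following notion. Let $\Delta\ge\Gamma$ be a group with a finite generating set containing $X$. A {\it filling} of $(w_0,\dots,w_k)\in\Delta^{k+1}$, $k\ge1$, is a tuple $(g_1,\dots,g_k)\in\Gamma^k$ for which the $k$ cosets $w_0g_1w_1\cdots g_{i-1}w_{i-1}\Gamma$, $1\le i\le k$, are distinct. Its {\it value} is $w_0g_1w_1\cdots g_kw_k$. Being a filling does not depend on $w_0$ or $w_k$. It is preserved if we pass to a consecutive part of the expression, or treat a product $w_{i-1}g_iw_i$ as a single $w$.

Call a set $U\subset\Delta$ {\it rigid} if there is a $C$ such that every $(w_0,\dots,w_k)$ has at most $C^k$ fillings with value in $U$, and each of them satisfies
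$$\sum_i|g_i|\le C^k\Bigl(1+\sum_i|w_i|_\Delta\Bigr).$$
Subsets and finite unions of rigid sets are rigid.

Let $\Delta'$ be obtained by amalgamating finitely generated groups $L_1,\dots,L_r$ to $\Delta$ along subgroups $P_1,\dots,P_r\le\Delta$, and give it the union of the generating sets. Assume that each $P_j$ is rigid in $\Delta$, and that on $P_j$ the word lengths of $\Delta$ and $L_j$ differ by a factor of at most $\theta\ge1$.

A {\it word} is an expression $d_0\kappa_1d_1\cdots\kappa_md_m$, with {\it $\Delta$-syllables} $d_i\in\Delta$ and {\it outer syllables} $\kappa_i\in L_{j_i}$. Its {\it size} is the sum of the lengths of the syllables in their own groups. It is {\it reduced} if no $\kappa_i$ lies in $P_{j_i}$, and no $d_i$ with $0<i<m$ and $j_i=j_{i+1}$ lies in $P_{j_i}$. In a word that is not reduced, we can merge an offending syllable with its two neighbors. This lowers $m$ by one and multiplies the size by at most $\theta$. Reduced words describe geodesics in the Bass--Serre tree. So two reduced words for the same element have the same sequence $j_1,\dots,j_m$ and the same double cosets $P_{j_i}d_iP_{j_{i+1}}$, where $P_{j_0}$ and $P_{j_{m+1}}$ are read as trivial.

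\begin{lemma}\label{reduce}
In this setting there is a $C$ with the following properties. Let $w_0,\dots,w_k$ be reduced words of total size $R$, with $m$ outer syllables altogether, and put $R'=C^k\theta^m(1+R)$.
\begin{itemize}
\item[(1)] The fillings of $(w_0,\dots,w_k)$ can be split into at most $C^k$ classes as follows. In each class some of the $g_i$ are fixed. Substituting them turns the value into $w'_0g_{i_1}w'_1\cdots g_{i_l}w'_l$, where the $w'_j$ are reduced words depending only on the class. For every filling in the class, this expression is a reduced word once adjacent factors from $\Delta$ are multiplied together. The sizes of the $w'_j$ and the lengths $|g_i|$ of the fixed entries add up to at most $R'$.
\item[(2)] Let $P\le\Delta$ be a rigid subgroup, and let $J\subset\{1,\dots,r\}$ be such that $P_j\le P$ for $j\in J$. Then at most $C^k$ fillings have value in $P^+=\gen{P,\,L_j:j\in J}$, and each of them has $\sum|g_i|\le R'$. If $\theta=1$, then $P^+$ is rigid in $\Delta'$.
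\end{itemize}
(In (2), the constant may depend on $P$.)
\end{lemma}

\begin{proof}
(1) Let $C_0\geq 1$ be a rigidity constant for $\bigcup_jP_j$. Given a filling, write down $w_0g_1\cdots g_kw_k$ and multiply adjacent factors from $\Delta$ together. If the result is not reduced, then an offending syllable must be a $\Delta$-syllable containing some of the $g_i$, because the $w_i$ are reduced. Take the leftmost one. It has the form
$$d\,g_iw_ig_{i+1}\cdots w_{i+h-2}\,g_{i+h-1}\,d',$$
where $d$ is the last syllable of $w_{i-1}$, $d'$ is the first syllable of $w_{i+h-1}$, and the words in between lie in $\Delta$. So these $h$ entries form a filling in $\Delta$ with value in $\bigcup_jP_j$. They belong to a list of at most $C_0^h$ possibilities, determined by $w_{i-1},\dots,w_{i+h-1}$. Fix these entries, and replace $w_{i-1}g_i\cdots g_{i+h-1}w_{i+h-1}$ by a single reduced word, using some fixed rule of reduction. Repeat until the whole expression is reduced.

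Record the mergers as a plane forest with leaves $w_0,\dots,w_k$, and record at each inner node which item of its list was used. This record determines the fixed entries and the final words, as one sees by working from the leaves to the roots. Let the classes be the sets of fillings with the same record. Inner nodes have at least two children, so there are at most $16^{k+1}$ forests. Each forest has at most $C_0^k$ records, since no entry is fixed twice.

Finally, consider $1$ plus the total size of the current words plus the total length of the fixed entries. Fixing $h$ entries multiplies this quantity by at most $(3C_0)^h$. There are at most $m$ reduction steps in all, and each multiplies it by at most $\theta$.

(2) Every element of $P^+$ has a word whose $\Delta$-syllables are in $P$ and whose outer syllables come from the $L_j$ with $j\in J$. Reduction preserves this form. By the statement about double cosets, every reduced word for the element then has all its $\Delta$-syllables in $P$. Within a class from (1), apply the rigidity of $P$ to each $\Delta$-syllable containing entries that are not yet fixed. This gives both bounds, after increasing $C$. If $\theta=1$, every $w\in\Delta'$ has a reduced word of size at most $|w|_{\Delta'}$, so the bounds say that $P^+$ is rigid.
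\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
The plan is to make every relation of $\Gamma$ a consequence of relations that hold in finitely many finitely generated rigid subgroups. We then attach finitely presented groups along those subgroups.

\medskip\noindent{\it First round.}
Let $\Gamma_0=\Gamma*F$, where $F$ is free on $u,v$, and put $y_i=u^ivu^{-i}$ for $i\ge1$. Enumerate defining relators of $\Gamma$ effectively, as words in the involutions $X$, including the words $\sigma^2$. For each relator draw a separate directed cycle whose edge labels spell it. Number the vertices of these cycles $1,2,\dots$, going around one cycle after another. If $i$ and $j$ are on the same cycle, let $\rho(i,j)\in\Gamma$ be the product of the labels from $i$ to $j$. Then $\rho(i,j)\rho(j,l)=\rho(i,l)$ and $|\rho(i,j)|\le|i-j|$. For an edge $e$ from $i$ to $j$ with label $\sigma$, put $b_e=y_i\sigma y_j^{-1}$. Define
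$$P_\sigma=\gen{\sigma,u,v},\qquad B_\sigma=\gen{b_e:e\text{ has label }\sigma}\le P_\sigma,\qquad B=\gen{B_\sigma:\sigma\in X}.$$

We claim that $B$ and the $P_\sigma$ are rigid in $\Gamma_0$. In the reduced word of an element of $P_\sigma$, every $\Gamma$-syllable is $1$ or $\sigma$. A nontrivial element of $B$ is a product
$$y_{i_1}\rho(i_1,j_1)y_{j_1}^{-1}\cdot y_{i_2}\rho(i_2,j_2)y_{j_2}^{-1}\cdots y_{i_n}\rho(i_n,j_n)y_{j_n}^{-1}.$$
If $n$ is minimal, then consecutive indices in $i_1,j_1,i_2,\dots,j_n$ are different. So we obtain the reduced word just by deleting the trivial factors $\rho(i,j)$ and multiplying the adjacent $y$'s. The $\Gamma$-syllables at its two ends are trivial. Any other $\Gamma$-syllable is some $\rho(i,j)$, preceded by an $F$-syllable ending in $vu^{-i}$ and followed by one beginning with $u^jv^{-1}$. It is thus determined by its two neighbors, and its length is at most the sum of theirs.

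The trivial subgroup is rigid in $\Gamma$, since there fillings exist only for $k=1$. So Lemma \ref{reduce}(1) applies to $\Gamma*F$, with $\theta=1$. In each class, a $\Gamma$-syllable contains at most one entry that is not fixed, by the definition of a filling, and its neighboring $F$-syllables are fixed. If the value is to lie in $P_\sigma$, or in $B$, then the preceding description leaves at most two possibilities for this entry, each of length at most $1+2R'$. The claim follows.

\medskip\noindent{\it Second round.}
For each $\sigma\in X$ take a copy $P'_\sigma=\gen{\sigma',u_\sigma,v_\sigma}$ of $P_\sigma\cong(\Z/2)*F$, and amalgamate it to $\Gamma_0$ along $B_\sigma$. Call the result $\Gamma_1$. If $b'_e$ denotes the copy of the word $b_e$, then $\Gamma_1$ is defined by the relations
\begin{equation}\label{relations}
\text{the relators of }\Gamma,\qquad(\sigma')^2=1\ \ (\sigma\in X),\qquad b_e=b'_e\ \ (\text{all }e).
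\end{equation}
So $\Gamma_1$ is finitely generated and recursively presented. The subgroup $P_\sigma$ is isometrically embedded in $\Gamma_0$, so in this round $\theta=1$. By Lemma \ref{reduce}(2), the finitely generated subgroups
$$\Pi_\sigma=\gen{P_\sigma,P'_\sigma}\quad(\sigma\in X),\qquad\Pi_0=\gen{P'_\sigma:\sigma\in X}=\gen{B,\,P'_\sigma:\sigma\in X}$$
are rigid in $\Gamma_1$.

The relations that hold among the natural generators of these subgroups, taking one subgroup at a time, together imply all of \eqref{relations}. Indeed, $(\sigma')^2=1$ is a relation of $\Pi_\sigma$, and so is $b_e=b'_e$ when $e$ has label $\sigma$. The product of the $b'_e$ around the cycle of a relator $w$ is a word in the generators of $\Pi_0$ that is trivial in $\Gamma_1$. From these relations we deduce that the product of the $b_e$ around the cycle is trivial, and that product is freely equal to $y_iwy_i^{-1}$ for some $i$.

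\medskip\noindent{\it Third round.}
By Ol'shanskii's theorem, $\Gamma_1$ has a bi-Lipschitz embedding in a finitely presented group $L$. For each $j\in X\cup\{0\}$, amalgamate a separate copy $L_j$ of $L$ to $\Gamma_1$ along $\Pi_j$. Call the result $\Gamma_2$. It is presented by \eqref{relations}, the finitely many relations of the $L_j$, and finitely many relations identifying the generators of $\Pi_j$ with words in $L_j$. The last two families imply every relation of each $\Pi_j$, hence they imply \eqref{relations}. So $\Gamma_2$ is finitely presented.

Let $\calA$ consist of the generators of $\Gamma_2$ that are not in $\Gamma$, and their inverses. Lemma \ref{reduce} applies to this round with some finite $\theta$. Use part (2) with $P=\{1\}$, $J=\emptyset$ and $(w_0,\dots,w_k)=(a_1,\dots,a_k,1)$. Here $m\le k$ and $R\le\theta k$, so both bounds are exponential in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fp}]
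By Lemma \ref{FK}, it suffices to do the following for given $0<p_0<p_1<1$. We must find a Cayley graph $G$ of a finitely presented group on which every invariant $\omega$ lying stochastically between Bernoulli($p_0$) and Bernoulli($p_1$) percolation is obstructed.

Take $X_{p_0}$ from Lemma \ref{simulate}, take $\Gamma_2,\calA,C$ from Proposition \ref{embed}, and choose $N\ge2$ with $2p_1^N|\calA|C^2<1$. We subdivide the $\calA$-edges into $N$ parts by adding free generators. Let $\Gamma_3$ be the free product of $\Gamma_2$ and the free group on letters $z_{a,i}$, where $a\in\calA$ and $0<i<N$. It is finitely presented. Set $z_{a,0}=1$ and $z_{a,N}=a$. Let $G$ be the Cayley graph of $\Gamma_3$ with respect to $X_{p_0}$ and the elements $(z_{a,i-1}^{-1}z_{a,i})^{\pm1}$, $1\le i\le N$. Then $(G,p_0)$ simulates $G_0$. By Lemma \ref{transfer} and monotonicity, we only have to check \eqref{moment} for Bernoulli($p_1$) percolation.

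Let $G_2\subset G$ consist of the $X_{p_0}$-edges inside $\Gamma_2$, and of the internally disjoint paths $gz_{a,0},\dots,gz_{a,N}$ with $g\in\Gamma_2$ and $a\in\calA$. The translates of $G_2$ partition the edges of $G$. The incidence graph between these translates and the vertices of $G$ is a Bass--Serre tree of the free product. So a self-avoiding path between two points of $\Gamma$ stays in $G_2$. Call a pair $\{g,ga\}$, with $g\in\Gamma_2$ and $a\in\calA$, a {\it jump}. Call it open if one of its two paths, indexed by $(g,a)$ and $(ga,a^{-1})$, is open. Distinct jumps are open independently, each with probability at most $2p_1^N$.

Suppose that $1$ and $g\in\Gamma$ are linked by a path that is not a single edge. This path leaves $\Gamma$ by an open jump at $1$, moves between other cosets of $\Gamma$ by open jumps, and returns by an open jump at $g$. Erase the loops from the sequence of these other cosets. We are left with $k\ge2$ open jumps. They are distinct: for $k\ge3$ they join distinct pairs of cosets, and for $k=2$ their endpoints in $\Gamma$ are $1\neq g$. They are described by an identity
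$$a_1g_1a_2\cdots g_{k-1}a_k=g,\qquad a_i\in\calA,\quad g_i\in\Gamma,$$
in which the cosets reached after the $k$ jumps are distinct. With $g_k=g^{-1}$, this is one of the tuples counted in Proposition \ref{embed}, and in particular $|g|\le C^k$. The sum in \eqref{moment} is therefore at most
$$\sum_{g\in X_{p_0}}|g|+\sum_{k\ge2}|\calA|^k\,C^k\,(2p_1^N)^k\,C^k<\infty .$$
This completes the proof.
\end{proof}

\end{document}
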